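\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bs}{\dot{B}_{p,q}^{s}}
\newcommand{\bs}{\dot{b}_{p,q}^{s}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short proof of the wavelet frame theorem for homogeneous Besov spaces on stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F\"uhr and Mayeli that a band-limited wavelet, sampled on a sufficiently dense regular set, generates a Banach frame for the homogeneous Besov spaces $\Bs$ of a stratified Lie group.

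We observe that sampling a Littlewood-Paley block amounts to applying an operator that is close to the identity on all of $L^p$. Analysis is then given by this operator, synthesis by its transpose, and the expansion coefficients by the inverse of the transpose. One sampling set and one dual family serve all $1\le p,q\le\infty$ and $s\in\RR$.
\end{abstract}

\section{Introduction}

Much of the value of wavelet expansions lies in the fact that a single system describes many smoothness spaces. On $\RR^n$, the construction of Frazier and Jawerth \cite{FJ} writes a distribution as
\[
 f=\sum_{j,k}c_{j,k}\,\psi_{j,k},
\]
and each homogeneous Besov norm of $f$ is equivalent to a weighted mixed norm of the coefficients. The construction relies on Fourier series, and a substitute for these is needed on a noncommutative group.

For stratified Lie groups, the corresponding theorem is due to F\"uhr and Mayeli \cite[Theorems 5.4 and 6.7]{FM}. Their proof has three parts. A sampling inequality controls the analysis operator. A synthesis theorem for molecules, based on estimates for sums over the sampling set and on Schur's test, controls the synthesis operator. A further approximation lemma shows that the frame operator is close to a multiple of the identity.

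Other approaches have appeared since. Christensen, Mayeli and \'Olafsson \cite{CMO} obtain atomic decompositions from coorbit theory. Hu, Rottensteiner, Ruzhansky and van Velthoven \cite{HRRV} combine coorbit theory with Peetre maximal functions to treat all homogeneous groups, and Calzi \cite{Ca} discretizes inhomogeneous spaces on groups of polynomial growth. Closest to our argument is the work of Coulhon, Kerkyacharian and Petrushev \cite{CKP}, continued in \cite{KP,GKKP}. There a dual frame is built one scale at a time by inverting a perturbation of the identity, and the Besov estimates are derived from localization of the resulting kernels. Several of these papers also cover $p<1$ and Triebel-Lizorkin spaces, which we do not consider.

Our ingredients are known. Approximation by step functions, controlled by the oscillation of a reproducing kernel and followed by a Neumann series, goes back to Feichtinger and Gr\"ochenig \cite{FG89,FG92,Gr}; see also \cite{FuGr} and \cite[Proposition 5.7]{FM}. The description of a Besov space as a retract of a space of $L^p$-valued sequences is classical in interpolation theory \cite[Section 6.4]{BL}. What we add is a way of combining them, in which the three parts of the original proof all follow from one identity. No molecular or almost diagonal estimates, maximal functions, or decay estimates for the dual frame are needed. Beyond the basic theory of stratified groups, the only specialized result we quote is Hulanicki's theorem.

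The paper is organized in the following way. Section \ref{sec:prelim} fixes notation. Section \ref{sec:besov} defines the Besov spaces and supplies the standard Littlewood-Paley facts, with proofs. Section \ref{sec:discrete} contains the identity just mentioned, in Lemma \ref{lem:key}, and deduces the norm equivalence for the wavelet coefficients.

Section \ref{sec:frames} treats synthesis and the main result, Theorem \ref{thm:main}. For every sufficiently dense regular sampling set $\Gamma$, each $f\in\Bs$ has an expansion
\[
 f=\sum_{j\in\ZZ,\,\gamma\in\Gamma}2^{-jQ}\,r_{j,\gamma}(f)\,\psi_{j,\gamma},
 \qquad \|\{r_{j,\gamma}(f)\}\|_{\bs}\asymp\|f\|_{\Bs},
\]
which converges unconditionally in $\Bs$ when $p,q<\infty$. Neither the required density nor the linear functionals $r_{j,\gamma}$ depend on $p,q,s$. The frame operator is invertible on $\Bs$ once the density exceeds a threshold determined by $\psi$ and $|s|$.

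\section{Notation and Preliminaries}\label{sec:prelim}

Our reference for stratified groups is \cite{FS}. Let $G$ be such a group, with Lie algebra $V_1\oplus\dots\oplus V_m$ and homogeneous dimension $Q=\sum_i i\dim V_i$. We identify $G$ with its Lie algebra by the exponential map, and write $tx$ for the dilation that multiplies $V_i$ by $t^i$. Dilations with $t>0$ are automorphisms, $x^{-1}=-x$, and the maps $(x,y)\mapsto x\cdot y$ and $(t,x)\mapsto tx$ are polynomial. Lebesgue measure is a two-sided Haar measure, and $|tW|=t^Q|W|$.

We fix a homogeneous norm $|\cdot|$ with $|xy|\le|x|+|y|$, for instance the Carnot-Carath\'eodory distance to the identity $e$. Schwartz functions decay faster than every power of $1+|x|$, and $(1+|x|)^{-Q-1}$ is integrable. We put
\[
 D_a\eta(x)=a^Q\eta(ax),\qquad \check\eta(x)=\eta(x^{-1}),\qquad
 f*\eta(x)=\int_G f(y)\eta(y^{-1}x)\,dy .
\]
Young's inequality reads $\|f*\eta\|_p\le\|f\|_p\|\eta\|_1$.

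Let $\cS$ be the Schwartz space, $\cP$ the space of polynomials, and $\cZ\subset\cS$ the closed subspace of functions all of whose moments vanish. It is invariant under translations, dilations and inversion. These are the usual Euclidean spaces, so $\cZ'=\cS'/\cP$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, which is harmless because our wavelets are real.

Let $L=-\sum_iY_i^2$ be the self-adjoint sub-Laplacian associated with a basis $\{Y_i\}$ of $V_1$. Hulanicki's theorem \cite{Hu} states:
\begin{quote}
\emph{If $\hat\eta$ is the restriction to $[0,\infty)$ of a Schwartz function on $\RR$, there is $\eta\in\cS$ such that $\hat\eta(L)f=f*\eta$ for all $f\in L^2(G)$.}
\end{quote}
We call $\eta$ the kernel of $\hat\eta(L)$. Products of multipliers correspond to convolutions of kernels, and by homogeneity the kernel of $\hat\eta(4^{-j}L)$ is $D_{2^j}\eta$. If $\hat\eta$ is real, then $\eta$ is real and $\check\eta=\eta$. If $\hat\eta\in C_c^\infty(0,\infty)$, then $\eta\in L^N\cS$ for every $N$. In this case $\eta\in\cZ$, since each polynomial is annihilated by a power of $L$.

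Finally, $0$ is not an eigenvalue of $L$. Indeed, if $f\in L^2$ satisfies $Lf=0$ and $h$ is the kernel of $e^{-L}$, then $\|f\|_\infty=\|f*D_ah\|_\infty\le a^{Q/2}\|f\|_2\|h\|_2$ for all $a>0$.

\section{Homogeneous Besov Spaces as Retracts}\label{sec:besov}

For the rest of the paper we fix a real $\hat\psi\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{eq:partition}
 \sum_{j\in\ZZ}\hat\psi(4^{-j}\xi)^2=1\qquad(\xi>0),
\end{equation}
and let $\psi\in\cZ$ be the kernel of $\hat\psi(L)$. This covers the wavelets used in \cite[Sections 5 and 6]{FM}. We also fix a real $\hat K\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $\hat\psi$, with kernel $K$. Put $\psi_j=D_{2^j}\psi$ and $K_j=D_{2^j}K$. Then, for some integer $d$,
\begin{equation}\label{eq:band}
 \psi_j*K_j=\psi_j,\qquad\text{and}\qquad \psi_j*\psi_l=0\quad\text{if }|j-l|>d .
\end{equation}
The Littlewood-Paley blocks of $f\in\cS'/\cP$ are the smooth functions
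\[
 \Delta_jf(x)=f*\psi_j(x)=\langle f,\psi_j(x^{-1}\,\cdot)\rangle .
\]
They satisfy $\langle\Delta_jf,\varphi\rangle=\langle f,\Delta_j\varphi\rangle$ for $\varphi\in\cS$.

\begin{lemma}\label{lem:LP}
Let $\varphi,\eta\in\cZ$. For every $N$, the family $\{2^{N|j|}\varphi*D_{2^j}\eta\}_{j\in\ZZ}$ is bounded in $\cS$. Moreover, $\varphi=\sum_j\Delta_j^2\varphi$ with convergence in $\cS$.
\end{lemma}

\begin{proof}
For $0\le t\le1$ put
\[
 F_t(x)=\int_G\varphi(z)\,\eta(y)\,dy,\qquad\text{where } z=x\cdot(ty)^{-1}.
\]
Then $F_{2^{-j}}=\varphi*D_{2^j}\eta$ for $j\ge0$. Since $z$ is polynomial in $(t,x,y)$ and $x$ is polynomial in $(t,y,z)$, each expression $x^\beta\partial_x^\alpha\partial_t^N[\varphi(z)]$ is a finite sum of terms $P(t,y,z)(\partial^\mu\varphi)(z)$ with polynomials $P$. It is therefore bounded by a polynomial in $y$, uniformly in $x$ and $t$. Hence $\{\partial_t^NF_t\}_{0\le t\le1}$ is bounded in $\cS$.

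At $t=0$ we have $z=x$, so $\partial_t^N[\varphi(z)]$ is a polynomial in $y$ for each fixed $x$. As $\eta\in\cZ$, all $t$-derivatives of $F_t$ vanish at $0$. By Taylor's formula, $\{t^{-N}F_t\}_{0<t\le1}$ is bounded in $\cS$. This settles $j\ge0$.

For $j<0$, apply this case to the convolution on the right of
\[
 \varphi*D_{2^j}\eta=D_{2^j}\big[(\check\eta*D_{2^{-j}}\check\varphi)^{\vee}\big].
\]
The outer dilation multiplies each seminorm $\sup|x^\beta\partial^\alpha(\cdot)|$ by a fixed power of $2^{|j|}$, which is absorbed because $N$ is arbitrary.

Taking $\eta=\psi*\psi$ shows that $\sum_j\Delta_j^2\varphi$ converges in $\cS$. Its sum is $\varphi$, by (\ref{eq:partition}) and the spectral theorem.
\end{proof}

\begin{definition}
Let $1\le p,q\le\infty$ and $s\in\RR$. Let $X=X^s_{p,q}$ be the Banach space of sequences $g=\{g_j\}_{j\in\ZZ}$ in $L^p(G)$ with
\[
 \|g\|_X=\big\|\{2^{js}\|g_j\|_p\}_j\big\|_{\ell^q}<\infty .
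\]
Put $\Lambda f=\{\Delta_jf\}_j$. The {\bf homogeneous Besov space} $\Bs$ consists of all $f\in\cS'/\cP$ with $\Lambda f\in X$, and $\|f\|_{\Bs}=\|\Lambda f\|_X$.
\end{definition}

This is the space of \cite[Definition 3.9]{FM}. It is known not to depend on $\psi$, but we will not need that fact.

\begin{lemma}\label{lem:retract}
The formula
\[
 \langle\Lambda^\top g,\varphi\rangle=\sum_j\int_G g_j\,\Delta_j\varphi\qquad(g\in X,\ \varphi\in\cZ)
\]
defines an operator $\Lambda^\top:X\to\Bs$ with
\[
 \Lambda^\top\Lambda=I,\qquad \|\Lambda^\top\|\le C_s:=\|\psi\|_1^2\sum_{|i|\le d}2^{is}.
\]
In particular, $\Bs$ is a Banach space.
\end{lemma}

\begin{proof}
Let $p'$ be the conjugate exponent. Since $\|g_j\|_p\le2^{-js}\|g\|_X$, Lemma \ref{lem:LP} gives
\begin{equation}\label{eq:abs}
 \sum_j\|g_j\|_p\,\|\Delta_j\varphi\|_{p'}<\infty .
\end{equation}
So the series converges, and $\Lambda^\top g\in\cZ'$ by the Banach-Steinhaus theorem. Taking $\varphi=\psi_l(x^{-1}\,\cdot)$ and using (\ref{eq:band}), we get
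\[
 \Delta_l\Lambda^\top g=\sum_{|j-l|\le d}g_j*\psi_j*\psi_l .
\]
The norm bound now follows from Young's inequality. For $f\in\Bs$, Lemma \ref{lem:LP} gives
\[
 \langle\Lambda^\top\Lambda f,\varphi\rangle=\sum_j\langle f,\Delta_j^2\varphi\rangle=\langle f,\varphi\rangle .
\]
Thus $\Lambda$ maps $\Bs$ isometrically onto the range of the bounded projection $\Lambda\Lambda^\top$, which is closed in $X$.
\end{proof}

\section{Characterization by Discrete Wavelet Coefficients}\label{sec:discrete}

We use the sampling sets and coefficient spaces of \cite{FM}.

\begin{definition}
Let $U$ be a neighborhood of $e$. A set $\Gamma\subset G$ is a {\bf $U$-dense regular sampling set} if there is a relatively compact Borel neighborhood $W\subset U$ of $e$, called a {\bf tile}, whose translates $\gamma W$, $\gamma\in\Gamma$, partition $G$ up to null sets. The {\bf coefficient space} $\bs$ consists of the families $c=\{c_{j,\gamma}\}_{j\in\ZZ,\gamma\in\Gamma}$ with
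\[
 \|c\|_{\bs}=\Big\|\big\{2^{j(s-Q/p)}\|\{c_{j,\gamma}\}_\gamma\|_{\ell^p}\big\}_j\Big\|_{\ell^q}<\infty .
\]
\end{definition}

The wavelet system and its analysis operator are
\[
 \psi_{j,\gamma}(x)=2^{jQ}\psi(\gamma^{-1}\cdot2^jx),\qquad Af=\{\langle f,\psi_{j,\gamma}\rangle\}_{j,\gamma}.
\]
Note that $\langle f,\psi_{j,\gamma}\rangle=\Delta_jf(2^{-j}\gamma)$.

\begin{theorem}\label{thm:analysis}
For $0<\epsilon<1$ there is a neighborhood $U$ of $e$ with the following property. If $\Gamma$ is a $U$-dense regular sampling set with tile $W$, then for all $1\le p,q\le\infty$, $s\in\RR$ and $f\in\Bs$,
\[
 (1-\epsilon)\|f\|_{\Bs}\le|W|^{1/p}\|Af\|_{\bs}\le(1+\epsilon)\|f\|_{\Bs}.
\]
\end{theorem}

For the proof we regard coefficients as step functions. For each $j$, the cells $W_{j,\gamma}=2^{-j}(\gamma W)$ partition $G$ up to null sets and have measure $2^{-jQ}|W|$. Define $J:\bs\to X$ and $M:X\to\bs$ by
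\[
 (Jc)_j=\sum_\gamma c_{j,\gamma}\one_{W_{j,\gamma}},\qquad
 (Mg)_{j,\gamma}=\frac1{|W_{j,\gamma}|}\int_{W_{j,\gamma}}g_j .
\]
The definitions and H\"older's inequality give
\begin{equation}\label{eq:JM}
 \|Jc\|_X=|W|^{1/p}\|c\|_{\bs},\qquad MJ=I,\qquad \|JMg\|_X\le\|g\|_X .
\end{equation}

The next lemma contains the only estimate in which $\Gamma$ enters. Its point is that $T_j$ acts on all of $L^p$, and not only on band-limited functions, so that we may transpose it and invert it freely.

\begin{lemma}\label{lem:key}
For $0<\epsilon<1$ there is a neighborhood $U$ of $e$ with the following property. For every $U$-dense regular sampling set $\Gamma$ with tile $W$, there are integral operators $E_j$, $j\in\ZZ$, such that for all $1\le p\le\infty$:
\begin{enumerate}
\item[(a)] $E_j$ and its transpose $E_j^\top$ have norm at most $\epsilon$ on $L^p(G)$;
\item[(b)] if $f\in\cS'/\cP$ and $\Delta_jf\in L^p(G)$, then $T_j=I+E_j$ satisfies
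\[
 T_j\Delta_jf=\sum_\gamma\langle f,\psi_{j,\gamma}\rangle\,\one_{W_{j,\gamma}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=\{w:|w|\le\rho\}$ with $\rho\le1$, and put
\[
 \omega(z)=\sup_{w\in U}|K(zw^{-1})-K(z)| .
\]
Since $K\in\cS$, we have $\omega(z)\le c_N(1+|z|)^{-N}$ for every $N$, uniformly in $\rho$. Also $\omega\to0$ pointwise as $\rho\to0$. By dominated convergence we can fix $\rho$ so that $\|\omega\|_1\le\epsilon$. Write $\omega_j=D_{2^j}\omega$, and define
\begin{equation}\label{eq:E}
 E_jh(x)=(h*K_j)(2^{-j}\gamma)-(h*K_j)(x)\qquad\text{for }x\in W_{j,\gamma}.
\end{equation}

If $x=2^{-j}(\gamma w)$ with $w\in W$, the integral kernel of $E_j$ at $(x,y)$ equals
\[
 2^{jQ}\big(K(zw^{-1})-K(z)\big),\qquad z=2^j(y^{-1}x).
\]
Its modulus is at most $\omega_j(y^{-1}x)$. Hence
\begin{equation}\label{eq:dom}
 |E_jh|\le|h|*\omega_j,\qquad |E_j^\top h|\le|h|*\check\omega_j ,
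\end{equation}
and (a) follows from Young's inequality.

For $h=\Delta_jf$ we have $h*K_j=h$ by (\ref{eq:band}). So (\ref{eq:E}) says that $h+E_jh$ has the constant value $h(2^{-j}\gamma)=\langle f,\psi_{j,\gamma}\rangle$ on $W_{j,\gamma}$. This is (b).
\end{proof}

From now on $\epsilon$, $U$, $\Gamma$ and $W$ are as in this lemma. Let $T$ and $T^\top$ act on $X$ termwise, by $T_j$ and $T_j^\top=I+E_j^\top$. By (a),
\begin{equation}\label{eq:close}
 \|T-I\|\le\epsilon,\qquad\|T^\top-I\|\le\epsilon\qquad\text{on every }X^s_{p,q}.
\end{equation}
Both operators are thus invertible by Neumann series, with inverses of norm at most $(1-\epsilon)^{-1}$. Part (b) says that
\begin{equation}\label{eq:analysis}
 JA=T\Lambda\qquad\text{on }\Bs .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:analysis}]
By (\ref{eq:JM}) and (\ref{eq:analysis}), $|W|^{1/p}\|Af\|_{\bs}=\|T\Lambda f\|_X$. Now apply (\ref{eq:close}).
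\end{proof}

\section{Banach Wavelet Frames and Atomic Decomposition}\label{sec:frames}

We turn to the synthesis operator and the frame operator,
\[
 \Sigma c=\sum_{j,\gamma}2^{-jQ}c_{j,\gamma}\,\psi_{j,\gamma},\qquad
 Sf=\Sigma Af=\sum_{j,\gamma}2^{-jQ}\langle f,\psi_{j,\gamma}\rangle\,\psi_{j,\gamma}.
\]
Synthesis requires no new estimate, because it is obtained by transposing (\ref{eq:analysis}).

\begin{theorem}\label{thm:synthesis}
Let $1\le p,q\le\infty$ and $s\in\RR$. For $c\in\bs$, the series $\Sigma c$ converges unconditionally in $\cS'/\cP$, and also in $\Bs$ if $p,q<\infty$. One has
\begin{equation}\label{eq:synthesis}
 |W|\,\Sigma M=\Lambda^\top T^\top\qquad\text{on }X,
\end{equation}
and $\|\Sigma c\|_{\Bs}\le(1+\epsilon)\,C_s\,|W|^{1/p-1}\|c\|_{\bs}$.
\end{theorem}

\begin{proof}
Let $g\in X$ and $\varphi\in\cZ$. By Fubini's theorem and Lemma \ref{lem:key}(b), applied to $\varphi$,
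\begin{align*}
 \langle\Lambda^\top T^\top g,\varphi\rangle
 &=\sum_j\int_G g_j\,T_j\Delta_j\varphi
 =\sum_{j,\gamma}\langle\psi_{j,\gamma},\varphi\rangle\int_{W_{j,\gamma}}g_j\\
 &=|W|\sum_{j,\gamma}2^{-jQ}(Mg)_{j,\gamma}\,\langle\psi_{j,\gamma},\varphi\rangle .
\end{align*}
The double series converges absolutely, since $\sum_j\|g_j\|_p\|T_j\Delta_j\varphi\|_{p'}<\infty$ by (\ref{eq:abs}). This proves (\ref{eq:synthesis}). Taking $g=Jc$ gives the convergence of $\Sigma c$ in $\cS'/\cP$ and the formula $|W|\Sigma c=\Lambda^\top T^\top Jc$, from which the norm bound follows.

If $p,q<\infty$, the restrictions of $c$ to finite index sets converge to $c$ in $\bs$ as these sets increase. Since $\Sigma$ is bounded, the series converges unconditionally in $\Bs$.
\end{proof}

Formula (\ref{eq:synthesis}) shows how to choose the expansion coefficients. We set
\begin{equation}\label{eq:coeff}
 r_{j,\gamma}(f)=\int_G\theta_{j,\gamma}\,\Delta_jf,\qquad\text{where}\quad
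 \theta_{j,\gamma}=2^{jQ}\sum_{n\ge0}(-E_j)^n\one_{W_{j,\gamma}} .
\end{equation}
The series converges in $L^1\cap L^\infty$. So $r_{j,\gamma}$ is a bounded linear functional on every $\Bs$, and its definition does not involve $p,q,s$.

\begin{theorem}[Atomic decomposition]\label{thm:main}
Let $0<\epsilon<1$, and let $U$ be given by Lemma \ref{lem:key}. For every $U$-dense regular sampling set $\Gamma$ with tile $W$, and all $1\le p,q\le\infty$ and $s\in\RR$, the following hold.
\begin{enumerate}
\item[(a)] Every $f\in\Bs$ has the expansion
\[
 f=\sum_{j,\gamma}2^{-jQ}\,r_{j,\gamma}(f)\,\psi_{j,\gamma}.
\]
It converges unconditionally in $\cS'/\cP$, and in $\Bs$ if $p,q<\infty$. The coefficients $r(f)=\{r_{j,\gamma}(f)\}_{j,\gamma}$ satisfy
\[
 \frac{\|f\|_{\Bs}}{(1+\epsilon)C_s}\le|W|^{1/p-1}\|r(f)\|_{\bs}\le\frac{\|f\|_{\Bs}}{1-\epsilon}.
\]
\item[(b)] The analysis operator $A:\Bs\to\bs$ has a bounded left inverse. Thus $\{\psi_{j,\gamma}\}$ is a Banach frame for $\Bs$.
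\item[(c)] On $\Bs$ one has $\big\|\,|W|S-I\,\big\|\le3\epsilon C_s$. If $3\epsilon C_s<1$, then $S$ is an automorphism of $\Bs$. In that case the expansion in (a) also holds with the coefficients $\langle S^{-1}f,\psi_{j,\gamma}\rangle$, and their norm in $\bs$ is equivalent to $\|f\|_{\Bs}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Transposing the series in (\ref{eq:coeff}) term by term gives
\[
 r(f)=|W|\,M(T^\top)^{-1}\Lambda f .
\]
The upper estimate follows from (\ref{eq:JM}) and (\ref{eq:close}). By (\ref{eq:synthesis}) and Lemma \ref{lem:retract},
\[
 \Sigma\,r(f)=\Lambda^\top T^\top(T^\top)^{-1}\Lambda f=\Lambda^\top\Lambda f=f .
\]
Theorem \ref{thm:synthesis} now gives the lower estimate and the convergence.

(b) By (\ref{eq:analysis}), $(\Lambda^\top T^{-1}J)A=\Lambda^\top\Lambda=I$.

(c) We have $|W|S=|W|\Sigma MJA=\Lambda^\top T^\top T\Lambda$, by (\ref{eq:synthesis}) and (\ref{eq:analysis}). Therefore
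\[
 |W|S-I=\Lambda^\top(T^\top T-I)\Lambda ,
\]
and this operator has norm at most $C_s(2\epsilon+\epsilon^2)\le3\epsilon C_s$. If $3\epsilon C_s<1$, then $S$ is invertible on the Banach space $\Bs$. The remaining claims follow from $f=\Sigma(AS^{-1}f)$ and Theorems \ref{thm:analysis} and \ref{thm:synthesis}.
\end{proof}

This completes the proof of the main result. Although no localization of the dual family was needed, it follows from a standard moment estimate for convolution powers. For localized duals obtained by other means, see \cite{CKP,HRRV}.

\begin{proposition}
The functions $\tilde\psi_{j,\gamma}=\theta_{j,\gamma}*\psi_j$ belong to $\cZ$, and $r_{j,\gamma}(f)=\langle f,\tilde\psi_{j,\gamma}\rangle$.
\end{proposition}

\begin{proof}
Let $v(x)=(1+|x|)^N$. The triangle inequality gives $v(xy)\le v(x)v(y)$ and $v(x_1\cdots x_n)\le n^N\sum_iv(x_i)$. Hence the $n$-fold convolution power of $\omega_j$ satisfies
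\[
 \int_G v\,\omega_j^{*n}\le n^{N+1}\epsilon^{n-1}\int_G v\,\omega_j\qquad(n\ge1),
\]
which is summable in $n$. By (\ref{eq:dom}), $|E_j^n\one_{W_{j,\gamma}}|\le\one_{W_{j,\gamma}}*\omega_j^{*n}$, so $\int_G v\,|\theta_{j,\gamma}|<\infty$ for every $N$.

Each Schwartz seminorm of $\psi_j(x^{-1}\,\cdot)$ grows at most polynomially in $x$. Thus the integral $\tilde\psi_{j,\gamma}=\int_G\theta_{j,\gamma}(x)\,\psi_j(x^{-1}\,\cdot)\,dx$ converges in $\cZ$. Applying $f$ to it gives (\ref{eq:coeff}).
\end{proof}

\begin{remark}
Theorem \ref{thm:analysis} is \cite[Theorem 5.4]{FM}, and Theorem \ref{thm:main}(c) contains \cite[Theorem 6.7]{FM}. Part (a) is the universal decomposition stated in the introduction of \cite{FM}. In the proof given there, the neighborhood $U$ is chosen in terms of $s$ and $q$, and the dual family may depend on the space. In (a) and (b) there is no such dependence, and $\epsilon=1/2$ will do. In (c), invertibility of $S$ requires a choice of $U$ in terms of a bound for $|s|$ only. We do not claim that $S$ itself is invertible for all $s$ on a fixed sampling set; the universal decomposition does not require this.
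\end{remark}

\begin{remark}
The operator $T_j$ is the conjugate of $T_0$ by a dilation, so $\tilde\psi_{j,\gamma}=D_{2^j}\tilde\psi_{0,\gamma}$. If $\Gamma$ is a subgroup, then $T_0$ also commutes with left translations by $\Gamma$. In that case the dual family is again a wavelet system, generated by the single function $\tilde\psi_{0,e}\in\cZ$.
\end{remark}

\end{document}
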